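\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rsum}{\sideset{}{^{\mathrm{reg}}}\sum}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Higher heat coefficients of curved conical singularities]{Higher heat coefficients of curved conical singularities and their dependence on the cone angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_{j/2}$ be the contribution of a conical singularity of angle $2\pi/\alpha$ to the coefficient of $t^{j/2}$ in the heat trace of a surface. For rotationally invariant singularities, Schueth computed $b_{1/2}$ and showed that it is not a rational function of~$\alpha$ if the curvature is unbounded. We compute all $b_{j/2}$ for these singularities. Each of them either is a Laurent polynomial in~$\alpha$ or has the negative real axis as a natural boundary. If the curvature is unbounded, the second case occurs for every $j\ge1$. For singularities without any symmetry, we determine the first coefficient which is not rational. All coefficients are rational if and only if the Taylor series of the metric is rotationally invariant and even in the distance to the singularity.
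\end{abstract}

\maketitle

\section{Introduction}
\noindent
The heat trace of a space with conical singularities has a full asymptotic expansion, by the work of Cheeger~\cite{Ch83} and of Br\"uning and Seeley \cite{BS87}, \cite{BS91}. Even on surfaces, few of the terms contributed by a curved singularity are known explicitly. Near a conical singularity~$C$ of a surface~$M$, the metric can be written as
\begin{equation}\label{eq:g}
g=dr^2+\alpha^{-2}h(r,\theta)^2d\theta^2,\qquad h(r,\theta)\sim r\Bigl(1+\sum_{k\ge1}h_k(\theta)r^k\Bigr),
\end{equation}
where $2\pi/\alpha$ is the cone angle. If $M\cup\{C\}$ is compact, the Friedrichs Laplacian satisfies
\begin{equation}\label{eq:heat}
\tr e^{-t\Delta}\sim\frac1{4\pi t}\sum_{j\ge0}a_j(M)t^j+\sum_{j\ge0}b_{j/2}\,t^{j/2}+\sum_{j\ge0}c_{j/2}\,t^{j/2}\log t
\end{equation}
as $t\searrow0$. The $a_j(M)$ are regularized integrals of the usual local invariants, and the other coefficients belong to~$C$. We keep $h$ fixed and regard $b_{j/2}$ as a function of~$\alpha$. This amounts to rescaling the distance circles around~$C$, and it does not change the Gaussian curvature $K=-2h_1/r+O(1)$.

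It is classical that $b_0=\frac1{12}(\alpha-\frac1\alpha)$. For orbifold cone points, $b_1$ was computed in~\cite{DGGW} and $b_2$ in~\cite{Sc19}, and U\c car~\cite{Uc17} found all coefficients in constant curvature. Fursaev~\cite{Fu94} studied cones of arbitrary angle obtained from a smooth rotationally invariant metric. All these coefficients are rational in~$\alpha$.

The work closest to ours is that of Schueth~\cite{Sc25}. For $h$ independent of~$\theta$, she gave an integral formula for $b_{1/2}$, correcting~\cite{Su17}, and proved that $b_{1/2}$ is not rational if $h_1\ne0$. For curved corners of planar domains, the term of order $t^{1/2}$ was computed by Looi and Sher~\cite{LS25}. We know of no computation of a higher coefficient $b_{j/2}$ for a general cone point with unbounded curvature.

Our first result covers all coefficients in the setting of~\cite{Sc25}. If $h$ is independent of~$\theta$, then for each $j\ge1$
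\begin{equation}\label{eq:main}
b_{j/2}=\frac1{\Gamma(j/2)}\rsum_{n\in\Z}\beta_j(|n|\alpha)+\frac{E_j}\alpha
\end{equation}
(Theorem~\ref{thm:formula}). The sum is zeta regularized, and the functions $\beta_j$ are defined by
\begin{equation}\label{eq:beta}
\sum_{j\ge1}\beta_j(\nu)z^{-j}=\nu\,\omega+\log\frac{\Gamma(\nu+\frac12+\kappa)}{\Gamma(\nu+\frac12)}.
\end{equation}
Here $\kappa$ and $\omega$ are formal series in $1/z$ whose coefficients are polynomials in $\nu^2$ and the~$h_k$. The constant $E_j$ is a polynomial in the~$h_k$, and it vanishes for odd~$j$. All of these polynomials are produced by finite recursions.

Our second result decides, for each~$j$, whether \eqref{eq:main} is rational (Theorem~\ref{thm:irrat}). If no power of~$\kappa$ contains $z^{-j}$, then $b_{j/2}$ is a Laurent polynomial in~$\alpha$. Otherwise it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ and has the cut as a natural boundary. It is then not algebraic, and it satisfies no linear differential equation with polynomial coefficients. Under Schueth's hypothesis $h_1\ne0$, the second case occurs for \emph{every} $j\ge1$.

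Our third result removes the assumption of rotational symmetry (Theorem~\ref{thm:general}). For an arbitrary metric~\eqref{eq:g}, \emph{all $b_{j/2}$ are rational in~$\alpha$ if and only if the Taylor series of~$h$ is independent of~$\theta$ and odd in~$r$.} In every other case we identify the first irrational coefficient and show that it has a natural boundary. In particular, $b_1$ has a natural boundary whenever $K$ is unbounded, and so does $b_{1/2}$ whenever $|K(p)|\to\infty$ as $p\to C$. Without symmetry we do not obtain a formula for all coefficients, and for the later ones we prove transcendence only for generic~$h$.

As in~\cite{Sc25}, we start from the description of the coefficients in~\cite{BS87}. We then transform the radial equation formally into Whittaker's equation, a device taken from exact WKB analysis \cite{Ko00}, \cite{KKKT}. Regularized sums over Fourier modes, with a local correction term, were used for determinants by Lesch and Vertman~\cite{LV15}. The passage to Lambert series in Section~\ref{sec:irrat} is familiar from the theory of period functions; see~\cite{BC13}.

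Section~\ref{sec:prelim} recalls the facts needed from~\cite{BS87} and reduces the problem to single Fourier modes. Section~\ref{sec:formula} proves~\eqref{eq:main}, Section~\ref{sec:irrat} treats the dependence on~$\alpha$, and Section~\ref{sec:general} deals with singularities without symmetry.

\section{Preliminaries}\label{sec:prelim}

\begin{notrems}\label{not:basic}
(i) We assume that $M\cup\{C\}$ is compact and that, near~$C$, the metric is $dr^2+f(r,\theta)^2d\theta^2$ on $(0,\varepsilon)\times S^1$, where $S^1=\mathbb R/2\pi\Z$, the function $f$ is smooth up to $r=0$, $f(0,\cdot)=0$ and $\partial_rf(0,\cdot)>0$. After reparametrizing~$S^1$, the last function is a constant $1/\alpha$, which gives~\eqref{eq:g}. Replacing $f$ by $\lambda f$ replaces $\alpha$ by $\alpha/\lambda$.

(ii) Conjugation with $h^{1/2}$ turns $\Delta$ into $-\partial_r^2+r^{-2}A(r)$, where
\[
r^{-2}A(r)=-\alpha^2h^{-1/2}\partial_\theta\, h^{-1}\partial_\theta\, h^{-1/2}+h^{-1/2}(\partial_r^2h^{1/2}).
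\]
Write $A(r)\sim\sum_kA_kr^k$, so that $A_0=-\alpha^2\partial_\theta^2-\frac14$. We give $h_k$ the \emph{weight}~$k$. Then the coefficients of $A_k$ are polynomials of weight~$k$ in the $h_i$ and their derivatives. In the basis $e^{in\theta}$, the part of $A_k$ which is linear in $h_k$ has the matrix entries
\begin{equation}\label{eq:linear}
\tfrac12\,\hat h_k(n-n')\bigl(k^2-\alpha^2(n+n')^2\bigr),
\end{equation}
where $h_k=\sum_m\hat h_k(m)e^{im\theta}$.

(iii) We write $\FP$ for the constant term of the Laurent series at $s=0$. We write $\LIM$ for the constant term of an expansion in powers of $R$ and $\log R$ as $R\to\infty$. Mellin integrals are continued meromorphically, separately on $(0,1]$ and $[1,\infty)$. As in \cite{BS87} and~\cite{Sc25}, the $a_j(M)$ are regularized by inserting $r^s$ near~$C$ and applying~$\FP$. The digamma function is denoted by~$\psi$.

(iv) Let $\mathcal N$ be an increasing arithmetic progression of positive numbers. Suppose that $\beta(\nu)$ is, up to $O(\nu^{-2})$, a linear combination of functions $\nu^i$ and $\nu^i\log\nu$ with $i\in\Z$. We put
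\[
\rsum_{\nu\in\mathcal N}\beta(\nu):=\FP\sum_{\nu\in\mathcal N}\nu^s\beta(\nu).
\]
Finitely many further terms are added in the ordinary way. Thus the sum in~\eqref{eq:main} is $\beta_j(0)$ plus twice the regularized sum over $\alpha\N$. From the values $-\frac12,0,0,\dots$ of Riemann's zeta function at $0,-2,-4,\dots$ we get
\begin{equation}\label{eq:even}
\rsum_{n\in\Z}P(n^2\alpha^2)=0\quad\text{for every polynomial }P.
\end{equation}
\end{notrems}

\begin{remark}\label{rem:BS}
We use the following results of \cite[Sections 4--7]{BS87}. They do not require the operators $A(r)$ to commute; for rotationally invariant metrics they are summarized in \cite[Section~2]{Sc25}.

Let $L_\epsilon$ be the Friedrichs extension of $-\partial_r^2+r^{-2}A(\epsilon r)$ on $(0,\infty)\times S^1$, with $A$ suitably modified away from $r=0$. The kernel of $(L_\epsilon+\zeta^2)^{-2}$ at $(r,r')=(1,1)$ is a trace class operator on $L^2(S^1)$. Its trace is smooth in $\epsilon\ge0$, and the derivatives are obtained by differentiating the resolvent identity. Let $\sigma_j(\zeta)$ be the $j$th Taylor coefficient of this trace at $\epsilon=0$. It has an expansion in integer powers of~$\zeta$ as $\zeta\to\infty$.

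The singularity contributes $\sum_j(\tilde b_j+\tilde c_j\log z)z^{-j-4}$ to $\tr(\Delta+z^2)^{-2}$, where $\tilde b_j$ and $-\tilde c_j$ are the finite part and the residue of $\int_0^\infty\zeta^{j+3+s}\sigma_j\,d\zeta$ at $s=0$. Moreover,
$b_{j/2}=(\tilde b_j+\frac12\psi(2+\frac j2)\tilde c_j)/\Gamma(2+\frac j2)$. We combine these formulas into
\begin{equation}\label{eq:BS}
b_{j/2}=\FP\M_j\sigma_j,\qquad
\M_j\sigma(s):=\frac1{\Gamma(2+\frac{j+s}2)}\int_0^\infty\zeta^{j+3+s}\sigma(\zeta)\,d\zeta .
\end{equation}
\end{remark}

\begin{notrems}\label{not:kernels}
(i) For $\nu\ge0$, the Friedrichs resolvent $G_\nu=(-\partial_r^2+(\nu^2-\frac14)r^{-2}+z^2)^{-1}$ has the symmetric kernel
\[
G_\nu(r,r';z)=\sqrt{rr'}\,I_\nu(zr)K_\nu(zr')\qquad(r\le r').
\]
Let $X$ be multiplication by~$r$. For $k=(k_1,\dots,k_p)\in\N^p$ put $|k|=\sum k_i$ and
\[
\tau_k(\nu_0,\dots,\nu_p;\zeta):=\bigl(G_{\nu_0}X^{k_1-2}G_{\nu_1}\cdots X^{k_p-2}G_{\nu_p}\bigr)(1,1;\zeta).
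\]
We write $\tau^+:=-\partial\tau/\partial(\zeta^2)$. Since $-\partial G_\nu/\partial(z^2)=G_\nu^2$, the function $\tau_k^+$ is a sum of functions $\tau_{k'}$, where $k'$ has one additional entry~$2$. Expanding the resolvent gives, for $j\ge1$,
\begin{equation}\label{eq:fourier}
\sigma_j=\sum_{n_0=n_p}\ \sum_{|k|=j}\ \sum_{n_1,\dots,n_{p-1}}(-1)^p\prod_{i=1}^p(A_{k_i})_{n_{i-1}n_i}\cdot\tau_k^+(|n_0|\alpha,\dots,|n_p|\alpha;\,\cdot\,).
\end{equation}

(ii) For $z=1$ we have
\[
0<G_\nu(r,r')\le G_0(r,r')\le C\min(1,r)^{1/4}\min(1,r')^{1/4}e^{-|r-r'|}.
\]
Hence the integrals defining $\tau_k$ and the inner sums in~\eqref{eq:fourier} converge absolutely.

Consider an integral of a product of such kernels and of integer powers of the variables, over a domain given by inequalities between the variables and~$R$. Suppose that on this domain the kernels decay exponentially in the distance of each variable from~$R$. Then we may insert Hankel's expansions of $I_\nu$ and~$K_\nu$, whose coefficients are polynomials in~$\nu^2$, and expand in the quantities $(r_i-R)/R$. So the integral has an asymptotic expansion in integer powers of~$R$ whose coefficients are polynomials in the~$\nu_i^2$.

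(iii) Let $|k|=j$. By scaling, $\rho_k(r):=r^{j+1}\tau_k(r)$ is the kernel of the operator in~(i) at $(r,r)$ for $z=1$. By~(ii), it is $O(r^{1/2})$ at~$0$ and has an expansion of the above kind at infinity. Integration by parts gives $\M_j\tau_k^+=\Gamma(1+\frac{j+s}2)^{-1}\int_0^\infty r^s\rho_k\,dr$. Consequently,
\begin{equation}\label{eq:LIM}
\FP\M_j\tau_k^+=\frac1{\Gamma(1+\frac j2)}\LIM\int_0^R\rho_k\,dr+\text{a polynomial in }\nu_0^2,\dots,\nu_p^2.
\end{equation}
\end{notrems}

\begin{lemma}\label{lem:symbol}
Fix $k\in\N^p$ and $\delta=(\delta_0,\dots,\delta_p)\in\mathbb R^{p+1}$, and let $\Lambda=(\nu^2+\zeta^2)^{1/2}$. Uniformly for $\zeta>0$ and for $\nu\ge0$ with all $\nu+\delta_i\ge0$,
\[
\tau_k(\nu+\delta_0,\dots,\nu+\delta_p;\zeta)\sim\sum_{l\ge0}\Lambda^{-2p-1-l}\,T_l(\nu/\Lambda,\delta)\qquad(\Lambda\to\infty),
\]
where the $T_l$ are polynomials. Moreover, $T_l(\cdot,0)$ is even, and it vanishes for odd~$l$.
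\end{lemma}

\begin{proof}
Put $r=e^x$ and $H_i=-\partial_x^2+(\nu+\delta_i)^2+\zeta^2e^{2x}$. Then $\tau_k=u_p(0)$, where $u_0$ is the Green function of $H_0$ with pole at~$0$ and $u_i=H_i^{-1}(e^{k_ix}u_{i-1})$.

We first prove a stability estimate. Let $\mathfrak h$ be the quadratic form of~$H_i$, and put $x_+=\max(x,0)$ and $w=e^{(x-x_+)/2}$. For large~$\Lambda$, the potential is at least $\Lambda^2/4$ on $[0,\infty)$. Together with $|u(x)|^2\le2|u(0)|^2+2|x|\,\|u'\|^2$, this gives $|u(0)|^2+\|wu\|^2\le C\mathfrak h(u)$.

Let $u=H_i^{-1}F$ and $\Lambda^2\ge8N^2$. Pair the equation with $e^{2Nx_+}u$, first truncating the exponent. This yields $\mathfrak h(e^{Nx_+}u)\le2\int e^{2Nx_+}|Fu|$, and hence
\[
|u(0)|+\|we^{Nx_+}u\|\le C\|w^{-1}e^{Nx_+}F\|.
\]
Since $k_i\ge1$, we have $w^{-1}e^{(N-k_i)x_+}e^{k_ix}\le we^{Nx_+}$, so the estimate can be iterated. Thus errors supported in $[-1,1]$ in the equations for $u_0,\dots,u_p$ change $u_p(0)$ by at most a constant times their $L^2$ norms.

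With $y=\Lambda x$ and the parameter $\lambda=\nu/\Lambda\in[0,1]$, we have
\[
\Lambda^{-2}H_i=-\partial_y^2+1+(1-\lambda^2)(e^{2y/\Lambda}-1)+2\lambda\delta_i\Lambda^{-1}+\delta_i^2\Lambda^{-2}.
\]
The operator $(-\partial_y^2+1)^{-1}$ preserves the class of functions which are $e^{-|y|}$ times a polynomial on each half-line. We can therefore solve the equations recursively by formal series $u_i=\Lambda^{-2i-1}\sum_l\Lambda^{-l}v_{i,l}(y)$, starting with $v_{0,0}=\frac12e^{-|y|}$. The $v_{i,l}$ lie in this class and are polynomial in $\lambda$ and~$\delta$.

Truncate these series and multiply them by a cut-off function of~$x$ which is supported in $[-1,1]$ and equals~$1$ near~$0$. The resulting errors have arbitrarily high order in~$\Lambda^{-1}$. This proves the expansion, with $T_l=v_{p,l}(0)$. For $\delta=0$, the recursion involves only~$\lambda^2$, and $v_{i,l}$ has the parity of~$l$ in~$y$.
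\end{proof}

\begin{lemma}\label{lem:swap}
Let $\mathcal N$ be a progression of positive numbers with difference~$\alpha$. Let $\tau(\nu,\zeta)$ be a finite sum of terms $P(\nu)\tau_k(\nu+\delta_0,\dots,\nu+\delta_p;\zeta)$, where $|k|=j$, $P$ is a polynomial of degree at most~$2p$, and $\nu+\delta_i\ge0$ on~$\mathcal N$. Let $g_i(\nu,\zeta)$ be the homogeneous term of degree $-3-i$ in the expansion of~$\tau^+$ given by Lemma~\ref{lem:symbol}. Then
\[
\FP\M_j\sum_{\nu\in\mathcal N}\tau^+(\nu,\cdot)=\rsum_{\nu\in\mathcal N}\FP\M_j\tau^+(\nu,\cdot)-\frac1\alpha\FP\Bigl(\frac1s\M_jg_{j+2}(1,\cdot)\Bigr).
\]
\end{lemma}

\begin{proof}
Removing finitely many elements of~$\mathcal N$ changes both sides equally. So we may assume that Lemma~\ref{lem:symbol} applies for all $\nu\in\mathcal N$. Then $\tau^+=O(\Lambda^{-3})$, and sum and integral commute for $-j-4<\operatorname{Re}s<-j-2$.

The functions $m_i:=\M_jg_i(1,\cdot)$ are meromorphic with at most simple poles. By homogeneity,
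\[
\M_j\tau^+(\nu,\cdot)(s)=\sum_{i=0}^{j+2}m_i(s)\nu^{s+j+1-i}+O(\nu^{\operatorname{Re}s-2}).
\]
The remainder is holomorphic for $-j-4<\operatorname{Re}s<1$, with locally uniform bounds. So it may be summed term by term at $s=0$.

It remains to compare the two sides for each~$i$. Write $m_i=\sum_lm_{i,l}s^l$ and $Z_i(s):=\sum_\nu\nu^{s+j+1-i}=\sum_lZ_{i,l}s^l$. Then
\[
\FP(m_iZ_i)=m_{i,-1}Z_{i,1}+m_{i,0}Z_{i,0}+m_{i,1}Z_{i,-1}.
\]
The first two terms form the regularized sum of $(m_{i,-1}\log\nu+m_{i,0})\nu^{j+1-i}$. Finally, $Z_{i,-1}=0$ for $i\ne j+2$, and $Z_{j+2,-1}=-1/\alpha$.
\end{proof}

\section{An explicit formula for all $b_{j/2}$}\label{sec:formula}
\noindent
In this section and the next, $h$ is independent of~$\theta$. Put $a:=\nu^2-\frac14$. For $\nu=|n|\alpha$, the operator $r^{-2}A(r)$ acts on $e^{in\theta}$ as multiplication by
\[
Q=\frac{\nu^2}{h^2}+\frac{(\sqrt h)''}{\sqrt h}\sim\frac a{r^2}+\sum_{k\ge1}q_kr^{k-2}.
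\]
The $q_k$ are affine functions of~$\nu^2$. For example,
\[
q_1=-2h_1a,\qquad q_2=3h_1^2a-2h_2(\nu^2-1).
\]
By~\eqref{eq:fourier}, $\sigma_j=\sum_{n\in\Z}\tau_j^+(|n|\alpha,\cdot)$, where
\[
\tau_j(\nu,\zeta):=\sum_{|k|=j}(-1)^pq_{k_1}\cdots q_{k_p}\,\tau_k(\nu,\dots,\nu;\zeta).
\]
We put $\rho_j(r):=r^{j+1}\tau_j(\nu,r)$. In Lemma~\ref{lem:normal} and Proposition~\ref{prop:mode}, the $q_k$ may be arbitrary polynomials in~$\nu^2$.

\begin{lemma}\label{lem:normal}
There are unique formal series
\[
y=r+\sum_{i\ge1}y_i(r)z^{-2i},\quad y_i\in r\,\mathbb R[[r]],\qquad \kappa=\sum_{j\ge1\text{ odd}}\kappa_jz^{-j},
\]
with $\kappa_j$ independent of~$r$, such that
\begin{equation}\label{eq:liouville}
(y')^2\Bigl(z^2+\frac{2z\kappa}y+\frac a{y^2}\Bigr)+(y')^{1/2}\bigl((y')^{-1/2}\bigr)''=z^2+Q.
\end{equation}
Give $q_k$ the weight~$k$ and $a$ the weight~$0$. Then $\kappa_j$ is a polynomial in $a$ and the~$q_k$ of weight~$j$, and the coefficient of $r^{l+1}$ in~$y_i$ is such a polynomial of weight $l+2i$.
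\end{lemma}

\begin{proof}
The coefficient of $z^{-2i}$ in~\eqref{eq:liouville} expresses $2y_{i+1}'+2\kappa_{2i+1}/r$ through earlier terms. This expression has at most a simple pole at $r=0$, because $(y'/y)^2-r^{-2}$ has at most a simple pole. Its residue determines $\kappa_{2i+1}$, and its regular part determines~$y_{i+1}$. The weights follow from uniqueness and the invariance of~\eqref{eq:liouville} under rescaling $r$, $y$ and $1/z$.
\end{proof}

\begin{definition}\label{def:beta}
Let $\omega=\sum_j\omega_jz^{-j}:=\log y'(0)$, which contains only even powers of $1/z$. Define $\beta_j$ by~\eqref{eq:beta}. Writing $[z^{-j}]$ for the coefficient of~$z^{-j}$, we have
\begin{equation}\label{eq:betaj}
\beta_j(\nu)=\nu\,\omega_j+\sum_{k=1}^j\frac{[z^{-j}]\kappa^k}{k!}\,\psi^{(k-1)}\bigl(\nu+\tfrac12\bigr).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:mode}
For $j\ge1$, the function $\LIM\int_0^R\rho_j\,dr-\frac j2\beta_j(\nu)$ of $\nu\ge0$ is a polynomial in~$\nu^2$.
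\end{proposition}

\begin{proof}
Replace $q_k$ by $\epsilon^kq_k$ and work with formal power series in~$\epsilon$. By Lemma~\ref{lem:normal}, the coefficients of $y/r$ and of~$\kappa$ are polynomials in $r$, $1/z$ and~$\nu^2$. With the Whittaker functions $M$ and~$W$, define
\[
u:=(y')^{-1/2}M_{-\kappa,\nu}(2zy),\qquad v:=(y')^{-1/2}W_{-\kappa,\nu}(2zy)
\]
by Taylor expansion at $(\kappa,y)=(0,r)$. By~\eqref{eq:liouville}, both solve $U''=(z^2+Q)U$. We use the following facts from \cite[\S\S13.14, 13.19]{NIST}.
\begin{itemize}
\item[(a)] The Wronskian $\mathcal W=u'v-uv'$ equals $2z\gamma$, where $\gamma:=\Gamma(1+2\nu)/\Gamma(\nu+\frac12+\kappa)$.
\item[(b)] As $r\to0$, we have $u=c\,r^{\nu+1/2}(1+O(r))$ with $c=(2z)^{\nu+1/2}y'(0)^\nu$. Both $v$ and $rv'$ are $O(r^{1/2-\nu}|\log r|)$.
\item[(c)] As $r\to\infty$, the functions $u/\gamma$ and $v$ are asymptotic to $(y')^{-1/2}e^{\pm zy}(2zy)^{\pm\kappa}$, with the upper and the lower sign respectively, times series in $1/(zy)$. The coefficients of these series are polynomials in $\kappa$ and~$\nu^2$.
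\end{itemize}
The underlying expansions of $M$ and $W$ are uniform for small complex~$\kappa$ and for the argument in a sector. So they may be differentiated, and they hold for each coefficient in~$\epsilon$.

Let $\mathcal G=\sum\epsilon^j\mathcal G_j$ be the symmetric kernel which equals $u(r)v(r')/\mathcal W$ for $r\le r'$. Then $\mathcal G_0=G_\nu$. For $j\ge1$ and fixed~$r'$, the function $\mathcal G_j+G_\nu\sum_kq_kX^{k-2}\mathcal G_{j-k}$ solves the unperturbed homogeneous equation. It is $O(r^{1/2})$ at~$0$ and bounded at infinity, so it vanishes. Hence, for $z=1$, $\rho_j$ is the coefficient of $\epsilon^j$ in $uv/\mathcal W$.

Let $D=\partial/\partial(z^2)$ and $B(u):=(v\,Du'-v'Du)/(u'v-uv')$. Differentiating the equation for~$u$ gives $B(u)'=uv/\mathcal W$. For any factor $\lambda$ independent of~$r$, we have $B(u)=D\log\lambda+B(u/\lambda)$. By~(b), $B(u/c)\to0$ as $r\to0$. Therefore
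\[
\int_0^R\frac{uv}{\mathcal W}\,dr=D\log(\gamma/c)+B(u/\gamma)(R).
\]
The exponentials from~(c) cancel in the last term, and its denominator is~$2z$. So each of its coefficients has an expansion in $R$ and $\log R$ whose coefficients are polynomials in~$\nu^2$. The coefficient of $\epsilon^j$ in $\log(\gamma/c)$ is $-\beta_jz^{-j}$. Applying $D$ at $z=1$ gives $\frac j2\beta_j$.
\end{proof}

\begin{definition}\label{def:E}
By Lemma~\ref{lem:symbol}, the expansion of $\tau_j^+$ contains only terms of odd degree, and these are even in~$\nu$. For odd~$j$ put $E_j:=0$. For even~$j$, write the term of degree $-j-5$ as a finite sum $\sum_{l\ge0}t_{j,l}\,\nu^{2l}\Lambda^{-2l-j-5}$, and put
\[
E_j:=\frac12\sum_lt_{j,l}\,\frac{\Gamma'(l+\frac12)}{\Gamma(l+\frac{j+5}2)}.
\]
The $t_{j,l}$ are polynomials of weight~$j$ in the~$h_k$. They are computed by the recursion in the proof of Lemma~\ref{lem:symbol}.
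\end{definition}

\begin{theorem}\label{thm:formula}
If $h$ is independent of~$\theta$, then for all $j\ge1$ and $\alpha>0$,
\[
b_{j/2}=\frac1{\Gamma(j/2)}\rsum_{n\in\Z}\beta_j(|n|\alpha)+\frac{E_j}\alpha.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:LIM} and Proposition~\ref{prop:mode}, $\FP\M_j\tau_j^+(\nu,\cdot)$ equals $\beta_j(\nu)/\Gamma(j/2)$ plus a polynomial in~$\nu^2$. Use~\eqref{eq:BS}, and apply Lemma~\ref{lem:swap} to the modes $n>0$ and to the modes $n<0$. The polynomial drops out by~\eqref{eq:even}. For odd~$j$ we have $g_{j+2}=0$. For even~$j$, Euler's Beta integral gives
\[
\M_jg_{j+2}(1,\cdot)(s)=\frac12\sum_lt_{j,l}\,\frac{\Gamma(l+\frac{1-s}2)}{\Gamma(l+\frac{j+5}2)}.
\]
So the two correction terms add up to $E_j/\alpha$.
\end{proof}

\begin{remark}
(i) The first steps of the recursion give
\[
\kappa_1=\frac{q_1}2,\quad\kappa_3=-\frac{q_1q_2+aq_3}4,\quad\omega_2=\frac{q_2}2,\quad\omega_4=-\frac{q_2^2}4-\frac{3q_1q_3}8-\frac{(\nu^2-1)q_4}3.
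\]
A longer direct calculation, which is not used below, gives $E_2=\frac{11}{60}h_2+\frac{4+3\psi(1/2)}{45}h_1^2$. With $\nu=|n|\alpha$ we obtain
\begin{align*}
b_{1/2}={}&-\frac{h_1}{\sqrt\pi}\rsum_{n\in\Z}\bigl(\nu^2-\tfrac14\bigr)\psi\bigl(\nu+\tfrac12\bigr),\\
b_1={}&h_1^2\biggl(\frac12\rsum_{n\in\Z}\bigl(\nu^2-\tfrac14\bigr)^2\psi'\bigl(\nu+\tfrac12\bigr)+\frac{\alpha^3}{40}+\frac\alpha{16}+\frac{4+3\psi(\frac12)}{45\alpha}\biggr)\\
&-h_2\,\frac{\alpha^4+10\alpha^2-11}{60\alpha}.
\end{align*}
The first line is another form of the formula in~\cite{Sc25}. For $h_1=0$ we have $h_2=-K(C)/6$, and the second formula reduces to that of~\cite{DGGW}.

(ii) Suppose that $h_k=0$ for all odd~$k$. Then $\kappa=0$. For $\alpha=1$, the Taylor series is that of a smooth metric, so all $b_{j/2}$ vanish; this determines~$E_j$. If $\omega_{2\ell}=\sum_p\omega_{2\ell,p}\nu^{2p}$ and $B_i$ are the Bernoulli numbers, we get
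\[
b_\ell=-\frac1{(\ell-1)!}\sum_p\frac{B_{2p+2}}{p+1}\,\omega_{2\ell,p}\Bigl(\alpha^{2p+1}-\frac1\alpha\Bigr)\qquad(\ell\ge1).
\]
For $\ell=2$ this recovers the formula of~\cite{Sc19} in the rotationally invariant case.
\end{remark}

\section{Irrational dependence of the $b_{j/2}$ on the cone angle}\label{sec:irrat}
\noindent
Let $\Omega:=\mathbb C\setminus(-\infty,0]$. We say that a real function on $(0,\infty)$ \emph{has a natural boundary} if it extends holomorphically to~$\Omega$ and the extension is unbounded in the upper half of every disc centered on the negative real axis. By conjugation, it is then unbounded in the lower halves too. Such a function has no meromorphic continuation across any point of the cut. In particular, it is not algebraic, and it satisfies no nontrivial linear differential equation with polynomial coefficients.

\begin{theorem}\label{thm:irrat}
Let $h$ be independent of~$\theta$, and let $j\ge1$.
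\begin{itemize}
\item[(i)] If the polynomials $[z^{-j}]\kappa^k$ vanish for all $k\ge1$, then $b_{j/2}$ is a Laurent polynomial in~$\alpha$, and it is zero for odd~$j$.
\item[(ii)] Otherwise, $b_{j/2}$ has a natural boundary.
\item[(iii)] If $h_k=0$ for all odd~$k$, then \textup{(i)} applies to all~$j$. If $d$ is the least odd index with $h_d\ne0$, then \textup{(i)} applies to all $j<d$ and all even $j<2d$, and \textup{(ii)} applies to all multiples of~$d$.
\end{itemize}
In particular, if $K$ is unbounded near~$C$, then $b_{j/2}$ has a natural boundary for every $j\ge1$.
\end{theorem}

The list of multiples in~(iii) cannot be enlarged in general: for $h=r+r^{d+1}$, all other $b_{j/2}$ with $j\ge1$ vanish for reasons of weight. The proof rests on the following lemma.

\begin{lemma}\label{lem:boundary}
Let $\mu\in\{\frac12,1\}$ and $\beta(\nu)=P(\nu)+\sum_{k=0}^{N-1}P_k(\nu)\psi^{(k)}(\nu+\mu)$, where $P$ and the $P_k$ are polynomials and $\max_k\deg P_k=N$. For $\vartheta\in\{\frac12,1\}$, the function
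\[
S_\vartheta(\alpha):=\rsum_{\nu\in\alpha(\vartheta+\N_0)}\beta(\nu)
\]
extends holomorphically to~$\Omega$. There is a polynomial $\Xi\ne0$, independent of~$\vartheta$, such that
\[
\lim_{\eta\searrow0}\eta^{N+1}S_\vartheta(x+i\eta)=x^N\,\Xi(1/v)
\]
whenever $x=-u/v$ with coprime $u,v\in\N$ and $u$ even.
\end{lemma}

\begin{proof}
Let $\beta^\infty$ be the sum of the terms $\nu^i$ and $\nu^i\log\nu$ with $i\ge-1$ in the Stirling expansion of~$\beta$. Then $\beta-\beta^\infty=O(|\nu|^{-2})$ at infinity in each closed subsector of~$\Omega$. The regularized sum of $\beta^\infty$ is a polynomial in $\alpha^{\pm1}$ and $\log\alpha$. The remaining sum $\sum_{n\in\vartheta+\N_0}(\beta-\beta^\infty)(n\alpha)$ converges locally uniformly on~$\Omega$. This gives the extension.

For $\operatorname{Im}\nu>0$, the reflection formula reads
\[
\psi(\nu+\mu)=\psi(1-\mu-\nu)+\pi i+2\pi i\sum_{l\ge1}e^{2\pi il(\nu+\mu)}.
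\]
Define $\beta^*$ like~$\beta$, but with $\psi(1-\mu-\nu)+\pi i$ in place of $\psi(\nu+\mu)$. It is holomorphic for $\operatorname{Re}\nu<0$ and has a Stirling expansion there. If $\log\nu$ is continued from above, this expansion agrees with that of~$\beta$, because $\beta-\beta^*$ is exponentially small on the ray $\arg\nu=3\pi/4$. Hence $\sum_n(\beta^*-\beta^\infty)(n\alpha)$ is bounded near~$x$. For $\alpha=x+i\eta$ we obtain
\[
S_\vartheta(\alpha)=O(1)+\sum_k(2\pi i)^{k+1}\sum_{l\ge1}l^ke^{2\pi il\mu}\sum_{n\in\vartheta+\N_0}P_k(n\alpha)e^{2\pi iln\alpha}.
\]

Multiply by $\eta^{N+1}$. The innermost sum is then $O(l^{-N-1})$, uniformly for $\eta\le1$. Since $k\le N-1$, we may pass to the limit for each~$l$ separately.

If $v\nmid l$, then $e^{2\pi ilx}\ne1$, so the innermost sum stays bounded and the limit is zero. If $l=vl'$, then $e^{2\pi ilnx}=1$ because $u$ is even, and $e^{2\pi il\mu}=(-1)^{2\mu l'}$ because $v$ is odd. In this case the innermost sum times $\eta^{N+1}$ tends to $p_kx^NN!\,(2\pi l)^{-N-1}$, where $p_k$ is the coefficient of $\nu^N$ in~$P_k$. The claim follows with
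\[
\Xi(w)=\frac{N!}{(2\pi)^{N+1}}\sum_k(2\pi i)^{k+1}p_k\,w^{N+1-k}\sum_{l'\ge1}\frac{(-1)^{2\mu l'}}{(l')^{N+1-k}}.
\]
None of the sums over $l'$ vanishes, and some $p_k$ is nonzero. So $\Xi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irrat}]
(i) Here $\beta_j=\nu\omega_j$ is a polynomial, and it vanishes for odd~$j$. The claim follows from Theorem~\ref{thm:formula}.

(ii) If $a=0$, then $q_1=0$ and $Q$ has no pole. The recursion in Lemma~\ref{lem:normal} then never produces a pole, so $\kappa=0$. Thus every $\kappa_i$ is divisible by $\nu^2-\frac14$. Consequently, the coefficient of $\psi^{(k-1)}$ in~\eqref{eq:betaj} either vanishes or has degree at least $2k$. So Lemma~\ref{lem:boundary} applies to~$\beta_j$, with $\mu=\frac12$ and $\vartheta=1$. We have $\Xi(1/v)\ne0$ for all large~$v$, and the corresponding points $-u/v$ are dense in the negative axis. Theorem~\ref{thm:formula} now gives the claim.

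(iii) For odd~$j$, the polynomial $\kappa_j$ has odd weight~$j$, so each of its monomials contains some $h_k$ with odd $k\le j$. This proves the first assertion. It also shows that $\kappa_j=0$ for $j<d$ and that $\kappa_d$ reduces to its term linear in~$h_d$.

To compute this term, linearize~\eqref{eq:liouville} with $y=r+w$ and use~\eqref{eq:linear}:
\[
2z^2w'+\frac{2a}{r^2}\Bigl(w'-\frac wr\Bigr)-\frac12w'''+\frac{2z\kappa}r=-2h_d\Bigl(\nu^2-\frac{d^2}4\Bigr)r^{d-2}.
\]
For $w=r^{i+1}$, the first three terms add up to $2(i+1)z^2r^i+2i(\nu^2-\frac{i^2}4)r^{i-2}$. Using $i=d-2,d-4,\dots,1$, we reduce $r^{d-2}$ to a multiple of $r^{-1}$ and find
\[
\kappa_d=(-1)^{(d+1)/2}\,\frac{(d-2)!!}{(d-1)!!}\,h_d\prod_{i=1,3,\dots,d}\Bigl(\nu^2-\frac{i^2}4\Bigr)\ne0,
\]
where $(-1)!!=0!!=1$. Hence $[z^{-kd}]\kappa^k=\kappa_d^k\ne0$ for all $k\ge1$. No power of $\kappa$ contains $z^{-j}$ for $j<d$. An even $j$ can occur only in an even power of~$\kappa$, which requires $j\ge2d$. Finally, $K$ is unbounded exactly when $h_1\ne0$, that is, when $d=1$.
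\end{proof}

\section{Singularities without rotational symmetry}\label{sec:general}
\noindent
Now let $h$ be arbitrary, and let a bar denote the mean over~$\theta$. Let $d_1$ be the least odd index with $\bar h_{d_1}\ne0$, and let $d_2$ be the least index for which $h_{d_2}$ is not constant. Either number is $\infty$ if no such index exists.

\begin{theorem}\label{thm:general}
\leavevmode
\begin{itemize}
\item[(i)] For $j<2d_2$, and in particular for $j=1$, the coefficient $b_{j/2}$ is the same for $h$ as for~$\bar h$. It is therefore given by Theorem~\ref{thm:formula}.
\item[(ii)] If $d:=\min(d_1,d_2)$ is finite, then $b_d$ has a natural boundary.
\item[(iii)] Let $j_0:=\min(d_1,2d_2)$. For $j<j_0$, the coefficient $b_{j/2}$ is a Laurent polynomial in~$\alpha$. If $j_0$ is finite, then $b_{j_0/2}$ has a natural boundary.
\end{itemize}
In particular, all $b_{j/2}$ are rational in~$\alpha$ if and only if the Taylor series of $h$ is independent of~$\theta$ and odd in~$r$.
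\end{theorem}

The main step is to compute the part of $b_d$ which is quadratic in~$h_d$. For $d\ge1$ put
\[
\Pi_d(x):=\prod_{i=1}^{d-1}\Bigl(x+i-\frac d2\Bigr).
\]
Then $\Pi_d(-x)=\pm\Pi_d(x)$ and $\Pi_{d+2}(x)=(x^2-\frac{d^2}4)\Pi_d(x)$. Let $\mu=\frac12$ for odd~$d$ and $\mu=1$ for even~$d$.

\begin{lemma}\label{lem:two}
For $\nu,\nu'\ge0$ put $\xi=\frac{\nu+\nu'}2$ and $\delta=\frac{\nu-\nu'}2$. Modulo a polynomial in $\nu$ and~$\nu'$,
\[
\LIM\int_0^R\frac{\rho_{(d,d)}(\nu,\nu',\nu;r)+\rho_{(d,d)}(\nu',\nu,\nu';r)}2\,dr
\equiv\frac{d\,(-4)^{d-1}}{8\,(d-1)!^2}\,\Pi_d(\xi)^2\,\Pi_d(\delta)^2\,\psi'(\xi+\mu).
\]
\end{lemma}

\begin{proof}
For $z=1$ let
\[
F(R):=\int_0^R\!\!\int_0^R(r_1r_2)^{d-2}G_\nu(r_1,r_2)G_{\nu'}(r_1,r_2)\,dr_1dr_2.
\]
For general~$z$, the same integral equals $z^{-2d}F(zR)$.

The integral in the statement is a triple integral over $\{r\le R\}$, with $r_1$ and $r_2$ unrestricted. Replace this domain by $\{r_1,r_2\le R\}$, with $r$ unrestricted. On the symmetric difference of the two domains, $R$ lies between the smallest and the largest variable. So, by~\ref{not:kernels}(ii), the constant term changes only by a polynomial. Since $G_\nu^2=-\partial G_\nu/\partial(z^2)$, the new integral is
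\[
-\frac12\frac\partial{\partial(z^2)}\Big|_{z=1}z^{-2d}F(zR)=\frac d2F(R)-\frac14RF'(R).
\]
By~\ref{not:kernels}(ii) again, $\LIM RF'(R)$ is a polynomial. It remains to find $\LIM F=\FP\int_0^\infty r^sF'(r)\,dr$.

We have $F'(r)=2r^{d-1}K_\nu(r)K_{\nu'}(r)\int_0^rr_1^{d-1}I_\nu(r_1)I_{\nu'}(r_1)\,dr_1$. The Mellin integral converges for $-2d<\operatorname{Re}s<3-2d$. We use \cite[10.31.3]{NIST} and \cite[6.576.4]{GR07}:
\begin{align*}
I_\nu(r)I_{\nu'}(r)&=\sum_{k\ge0}\frac{\Gamma(2\xi+2k+1)\,(r/2)^{2\xi+2k}}{k!\,\Gamma(\nu+k+1)\Gamma(\nu'+k+1)\Gamma(2\xi+k+1)},\\
\int_0^\infty r^{p-1}K_\nu K_{\nu'}\,dr&=\frac{2^{p-3}}{\Gamma(p)}\prod_{w}\Gamma\Bigl(\frac p2+w\Bigr)\qquad(\operatorname{Re}p>2\xi).
\end{align*}
Here and below, $w$ runs through $\xi,-\xi,\delta,-\delta$. All terms are positive for real~$s$, so we may integrate term by term. With $x=k+\xi+\frac d2$ we get
\[
\int_0^\infty r^sF'\,dr=\sum_x\frac{2^{2d+s-3}}x\,\frac{\Gamma(2x-d+1)}{\Gamma(2x+d+s)}\prod_w\frac{\Gamma(x+w+\frac{d+s}2)}{\Gamma(x+w+1-\frac d2)}.
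\]

At $s=0$, the summand is the even rational function
\[
\Phi(x)=\frac{\prod_w\Pi_d(x+w)}{4x^2\prod_{i=1}^{d-1}(x^2-\frac{i^2}4)}.
\]
By Stirling's series, the summand for general~$s$ is asymptotic to $\Phi(x)\,x^s(1+s\sum_{i\ge1}\gamma_ix^{-i})$, where the $\gamma_i$ are polynomials in $s$, $\xi$ and~$\delta$. The terms with the factor~$s$ contribute to the finite part only through the pole of $\sum x^{s-1}$, so their contribution is a polynomial. Hence $\LIM F\equiv\FP\sum_xx^s\Phi(x)$.

Decompose $\Phi$ into partial fractions:
\[
\Phi(x)=\frac{C_0}{x^2}+\sum_{i=1}^{d-1}C_i\Bigl(\frac1{x-\frac i2}-\frac1{x+\frac i2}\Bigr)+\text{a polynomial in }x,\xi,\delta .
\]
The last term contributes Bernoulli polynomials. For $i\ge1$, the coefficient $C_i$ is a polynomial divisible by $\Pi_d(\xi+\frac i2)$. The corresponding series telescopes to $\sum_{l=0}^{i-1}(\xi+\frac{d-i}2+l)^{-1}$. Each denominator is a factor of $\Pi_d(\xi+\frac i2)$, so this contribution is a polynomial too. We conclude that
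\[
\LIM F\equiv C_0\,\psi'\Bigl(\xi+\frac d2\Bigr),\qquad C_0=\frac{(-4)^{d-1}}{4\,(d-1)!^2}\,\Pi_d(\xi)^2\Pi_d(\delta)^2.
\]
Finally, $\psi'(\xi+\mu)-\psi'(\xi+\frac d2)$ is the sum of $(\xi+t)^{-2}$ over $t=\mu,\mu+1,\dots,\frac d2-1$. Each $\xi+t$ divides $\Pi_d(\xi)$, so we may replace $\frac d2$ by~$\mu$.
\end{proof}

\begin{remark}\label{rem:cont}
For fixed~$\alpha$, the coefficient $b_{j/2}$ is a continuous polynomial function of $(h_1,\dots,h_j)\in C^\infty(S^1)^j$. Indeed, the finite partial sums of~\eqref{eq:fourier} are continuous polynomials of degree at most~$j$. The values of~$\sigma_j$, the coefficients of its expansion at infinity, and the finite part~\eqref{eq:BS} arise from them by linear combinations and successive pointwise limits of sequences. On a Fr\'echet space, such limits preserve continuity, by the Banach--Steinhaus theorem applied to the associated multilinear forms.
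\end{remark}

\begin{proposition}\label{prop:quadratic}
Let $h=r(1+r^d\phi(\theta))$ near $r=0$, with $\phi\in C^\infty(S^1)$. Modulo a Laurent polynomial in~$\alpha$,
\[
b_d\equiv\frac{(-4)^{d-1}}{2\,(d-1)!^3}\sum_{m\in\Z}|\hat\phi(m)|^2\,\Pi_d\Bigl(\frac{m\alpha}2\Bigr)^2Y_m(\alpha),
\]
where
\[
Y_m(\alpha):=\rsum_{l\in m+2\Z}\Pi_{d+2}\Bigl(\frac{l\alpha}2\Bigr)^2\psi'\Bigl(\frac\alpha2\max(|l|,|m|)+\mu\Bigr)
\]
is regularized with respect to $\nu=|l|\alpha/2$. If $\phi$ is not constant, or if $d$ is odd and $\phi\ne0$, then $b_d$ has a natural boundary.
\end{proposition}

\begin{proof}
We begin with the functions~$Y_m$. Apply Lemma~\ref{lem:boundary} to $\beta(\nu)=\Pi_{d+2}(\nu)^2\psi'(\nu+\mu)$, for which $N=2d+2$. We have $Y_m=2S_\vartheta+D_m$, with $\vartheta=1$ for even~$m$ and $\vartheta=\frac12$ for odd~$m$. Here $D_m$ is a sum of $O(1+|m|)$ terms $\pm\Pi_{d+2}(l\alpha/2)^2\psi'(n\alpha/2+\mu)$ with $|l|\le|m|$ and $0\le n\le|m|$.

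Recall that $\psi'(w)=\sum_{k\ge0}(w+k)^{-2}$. So $D_m$ is holomorphic on~$\Omega$ and grows at most polynomially in~$m$, locally uniformly in~$\alpha$. For fixed $x<0$ and $0<\eta\le1$, we also get $|D_m(x+i\eta)|\le C(1+|m|)^C\eta^{-2}$. Hence the series over~$m$ defines a holomorphic function on~$\Omega$, and its values depend continuously on~$\phi$. For $x=-u/v$ as in Lemma~\ref{lem:boundary}, $\eta^{N+1}$ times its value at $x+i\eta$ tends to
\[
2x^N\,\Xi(1/v)\sum_m|\hat\phi(m)|^2\,\Pi_d(mx/2)^2.
\]
The last sum is a polynomial in~$x$. Its leading coefficient is positive if $\phi$ is not constant, and its constant term is positive if $d$ is odd and $\phi\ne0$. In both cases the limit is nonzero on a dense set of points~$x$. So it only remains to prove the formula for~$b_d$.

First let $\phi$ be a trigonometric polynomial. In~\eqref{eq:fourier} with $j=2d$, only $k=(2d)$ and $k=(d,d)$ occur. The diagonal entries of $A_{2d}$ are of the form $w_0+w_1\alpha^2+w_2n^2\alpha^2$, where the $w_i$ are continuous quadratic forms in~$\phi$. Apply Proposition~\ref{prop:mode} to $Q=ar^{-2}+r^{2d-2}$, for which $\kappa=0$. Together with~\eqref{eq:LIM} and Lemma~\ref{lem:swap}, it shows that $k=(2d)$ contributes a Laurent polynomial of bounded degree, with coefficients linear in the~$w_i$.

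For $k=(d,d)$, put $m=n-n'$ and $l=n+n'$. By~\eqref{eq:linear},
\[
|(A_d)_{nn'}|^2=4|\hat\phi(m)|^2\Bigl(\frac{l^2\alpha^2}4-\frac{d^2}4\Bigr)^2.
\]
This is symmetric in $n$ and~$n'$, so we may symmetrize $\tau_{(d,d)}$ as in Lemma~\ref{lem:two}.

Fix~$m$. On each of the tails $l>|m|$ and $l<-|m|$, the orders $|n|\alpha$ and $|n'|\alpha$ are $\nu\pm m\alpha/2$, where $\nu=|l|\alpha/2$. So Lemma~\ref{lem:swap} applies. Its correction term is $|\hat\phi(m)|^2/\alpha$ times a polynomial in $m\alpha$ depending only on~$d$ and on the tail. The single terms are given by~\eqref{eq:LIM} and Lemma~\ref{lem:two}, in which
\[
\xi=\tfrac\alpha2\max(|l|,|m|),\qquad|\delta|=\tfrac\alpha2\min(|l|,|m|).
\]
The terms containing $\psi'$ add up to the stated expression. The regularized sum over~$l$ of the polynomial terms is $|\hat\phi(m)|^2$ times a polynomial in~$\alpha$ of bounded degree, whose coefficients grow at most polynomially in~$m$.

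Thus the omitted Laurent polynomial has bounded degree, and its coefficients extend continuously to all $\phi\in C^\infty(S^1)$. By Remark~\ref{rem:cont}, the formula holds for all~$\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By~\eqref{eq:fourier}, $\sigma_j$ is a sum of multilinear terms of weight~$j$ in the~$h_k$. Such a term vanishes if one argument has mean zero and all others are constant, since its matrix then has zero diagonal.

(i) Write $h_k=\bar h_k+(h_k-\bar h_k)$. A term of weight $j<2d_2$ contains at most one nonzero argument $h_k-\bar h_k$. So only the terms of~$\bar h$ remain.

(ii) Write $h_k=h_k^0+h_k^1$, where $h_k^0=\bar h_k$ for even~$k$ and $h_k^0=0$ for odd~$k$. Then $h_k^1=0$ for $k<d$. Sort the terms of weight~$2d$ by the number of arguments~$h_k^1$.

The terms with no such argument contribute a Laurent polynomial to~$b_d$, by Theorem~\ref{thm:irrat}. In a term with exactly one, the other arguments have even weight. So $k$ is even, $h_k^1$ has mean zero, and the term vanishes. In the remaining terms there are exactly two arguments, both equal to $\phi:=h_d^1$. They form the coefficient $b_d$ of $r(1+r^d\phi)$. By the definition of~$d$, either $\phi$ is not constant, or $d$ is odd and $\phi\ne0$. So Proposition~\ref{prop:quadratic} gives the claim.

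(iii) For $j<j_0$, and for $j=j_0=d_1$, use~(i) and Theorem~\ref{thm:irrat}(iii). If $j_0=2d_2$, then $d=d_2$, and (ii) applies. The last assertion follows, because $j_0=\infty$ holds exactly when $d_1=d_2=\infty$.
\end{proof}

\begin{corollary}
\leavevmode
\begin{itemize}
\item[(i)] If $K$ is unbounded near~$C$, then $b_1$ has a natural boundary.
\item[(ii)] If $|K(p)|\to\infty$ as $p\to C$, then $b_{1/2}$ has a natural boundary.
\item[(iii)] For each $j\ge1$, the set of $(h_1,\dots,h_j)\in C^\infty(S^1)^j$ for which $b_{j/2}$ is an algebraic function of~$\alpha$ is meagre.
\end{itemize}
\end{corollary}

\begin{proof}
Recall that $K=-2h_1/r+O(1)$. In~(i) we have $h_1\not\equiv0$, so $d=1$. In~(ii), $K$ has constant sign near~$C$. So $h_1\not\equiv0$ does not change sign, and $d_1=1$.

For~(iii), fix $N$ and consider the functions $\alpha^pb_{j/2}(\alpha)^q$ with $0\le p,q\le N$. They are linearly dependent if and only if all determinants of their values at $(N+1)^2$ points vanish. By Remark~\ref{rem:cont}, these determinants are continuous polynomials in $(h_1,\dots,h_j)$. By Theorem~\ref{thm:irrat}, they do not all vanish identically. So their common zero set is closed and nowhere dense. Take the union over~$N$.
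\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{thm:irrat} is false without symmetry. For $h=r(1+r\cos\theta)$, the curvature is unbounded. But the rotation by~$\pi$ changes the sign of~$h_1$, so $b_{j/2}=0$ for all odd~$j$. We do not know whether the alternative between Laurent polynomials and natural boundaries holds for every coefficient of every singularity without symmetry.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC13}
S. Bettin, B. Conrey, \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013), 215--242.

\bibitem{BS87}
J. Br\"uning, R. Seeley, \emph{The resolvent expansion for second order regular singular operators}, J. Funct. Anal. \textbf{73} (1987), 369--429.

\bibitem{BS91}
J. Br\"uning, R. Seeley, \emph{The expansion of the resolvent near a singular stratum of conical type}, J. Funct. Anal. \textbf{95} (1991), 255--290.

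\bibitem{Ch83}
J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. \textbf{18} (1983), 575--657.

\bibitem{DGGW}
E.B. Dryden, C.S. Gordon, S.J. Greenwald, D.L. Webb, \emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J. \textbf{56} (2008), 205--238.

\bibitem{Fu94}
D.V. Fursaev, \emph{Spectral geometry and one-loop divergences on manifolds with conical singularities}, Phys. Lett. B \textbf{334} (1994), 53--60.

\bibitem{GR07}
I.S. Gradshteyn, I.M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Elsevier/Academic Press, 2007.

\bibitem{KKKT}
S. Kamimoto, T. Kawai, T. Koike, Y. Takei, \emph{On the WKB-theoretic structure of a Schr\"odinger operator with a merging pair of a simple pole and a simple turning point}, Kyoto J. Math. \textbf{50} (2010), 101--164.

\bibitem{Ko00}
T. Koike, \emph{On ``new'' turning points associated with regular singular points in the exact WKB analysis}, RIMS K\^oky\^uroku \textbf{1159} (2000).

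\bibitem{LV15}
M. Lesch, B. Vertman, \emph{Regularizing infinite sums of zeta-determinants}, Math. Ann. \textbf{361} (2015), 835--862.

\bibitem{LS25}
S. Looi, D. Sher, \emph{The heat trace for domains with curved corners}, preprint, 2025, arXiv:2512.04422.

\bibitem{NIST}
F.W.J. Olver, D.W. Lozier, R.F. Boisvert, C.W. Clark (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

\bibitem{Sc19}
D. Schueth, \emph{On the corner contributions to the heat coefficients of geodesic polygons}, Ann. Inst. Fourier \textbf{69} (2019), 2827--2855.

\bibitem{Sc25}
D. Schueth, \emph{Heat coefficients of surfaces with curved conical singularities}, preprint, 2025, arXiv:2511.22255.

\bibitem{Su17}
A. Suleymanova, \emph{Spectral geometry of surfaces with curved conic singularities}, preprint, 2017, arXiv:1711.00577.

\bibitem{Uc17}
E. U\c car, \emph{Spectral invariants for polygons and orbisurfaces}, PhD thesis, Humboldt-Universit\"at zu Berlin, 2017, arXiv:1711.03405.

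\end{thebibliography}
\end{document}
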